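# Rigid fibers of spinning tops by a Lagrange multiplier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawasaki and Orita found a superheavy fiber for a class of integrable systems on cotangent bundles that includes the Lagrange and Kovalevskaya tops. We give a direct proof of their theorem in its most general form. A test function is bounded above by the sum of two explicit commuting functions, and subadditivity is applied once. No theory of stems is needed. The same argument shows that their hypothesis on the values of the integrals holds automatically for mechanical Hamiltonians.

## 1. The theorem

Let $N$ be a closed connected manifold of positive dimension. (Connectedness is a standing assumption in [MVZ] and is implicit in [KO].) Let $\pi\colon T^*N\to N$ be the projection, $0_N$ the zero section, and $\mathrm{Ham}$ the group of compactly supported Hamiltonian diffeomorphisms of $T^*N$.

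Given a functional $\zeta\colon C_c(T^*N)\to\mathbb R$, a compact set $X$ is *$\zeta$-superheavy* if $\zeta(F)\le\max_XF$ for all $F\in C_c(T^*N)$. We use only the following properties of $\zeta$ and of a compact set $\Sigma\subset T^*N$.

- **(Z1)** If $A\le B$, then $\zeta(A)\le\zeta(B)$.
- **(Z2)** If $A,B$ are smooth and $\{A,B\}=0$, then $\zeta(A+B)\le\zeta(A)+\zeta(B)$.
- **(Z3)** $\zeta(A\circ\phi)=\zeta(A)$ for all $\phi\in\mathrm{Ham}$.
- **(Z4)** $\zeta(A)\le\max_\Sigma A$, that is, $\Sigma$ is $\zeta$-superheavy.

Properties (Z1)–(Z3) are among the axioms of a partial symplectic quasi-state in [KO]. The main case is $\Sigma=0_N$ and $\zeta=\zeta_{\mathrm{MVZ}}$, the functional of Monzner, Vichery and Zapolsky. In that case the four properties are given by [MVZ, Theorem 1.8 (iii), (vii), (ii), (vi)]. As usual, $\zeta_{\mathrm{MVZ}}$ is extended from smooth to continuous functions by $C^0$-continuity.

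A smooth function $H\colon T^*N\to\mathbb R$ satisfies **condition $(\star)_\Sigma$** if its sublevel sets $\{H\le a\}$ are compact and
$$H(q,p)=\min_{T_q^*N}H\qquad\text{for all }(q,p)\in\Sigma .$$
For such $H$, put
$$m=\max_{q\in N}\ \min_{T_q^*N}H,\qquad S=\Sigma\cap H^{-1}(m).$$

**Theorem.** *Let $\Phi=(H,\Phi_2,\dots,\Phi_k)\colon T^*N\to\mathbb R^k$ be smooth, with $\{H,\Phi_i\}=0$ for all $i$. Suppose that $H$ satisfies $(\star)_\Sigma$ and that $\Phi(S)=\{y_0\}$. Then:*

*(a) The fiber $X=\Phi^{-1}(y_0)$ is $\zeta$-superheavy for every $\zeta$ satisfying (Z1)–(Z4). In particular, if $\Sigma=0_N$, it is $\zeta_{\mathrm{MVZ}}$-superheavy.*

*(b) Every other fiber of $\Phi$ can be moved off $\Sigma$ by an element of $\mathrm{Ham}$.*

This contains the main theorem of Kawasaki and Orita [KO, Theorem 1.6], its refinement [KO, Theorem 1.9], and its generalization [KO, Theorem 4.2]. They also assume $\{\Phi_i,\Phi_j\}=0$ for all $i,j$, which we do not need.

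## 2. The known proof, and what is new

The only earlier proof I know is that of [KO]. It has two stages.

1. It proves (b), using fiberwise translations as in Contreras [C, Proposition 8.2]. This shows that $X$ is a "$\Sigma$-stem".
2. It invokes the theorem that $\Sigma$-stems are superheavy [KO, Theorem 1.8], a relative version of the stem theorem of Entov and Polterovich [EP, Theorem 1.8].

For the second stage, the arXiv version of [KO] refers to the analogous proof for closed symplectic manifolds in [KO2, §2]. That proof passes from each of the other fibers to a neighborhood of it, and chooses a finite cover in the image of $\Phi$ with a subordinate partition of unity. It then applies subadditivity to all the pieces and majorizes test functions by functions of $\Phi$. It ends with a separate criterion for superheaviness [EP, Proposition 4.1]. On $T^*N$, these steps must also be adapted to compact supports.

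**The new step** replaces the entire second stage by the identity
$$s|\Phi-y_0|^2=\Bigl(s|\Phi-y_0|^2-t(m-H)\Bigr)+t(m-H).$$
The left side is a quadratic penalty for leaving $X$, and $t$ plays the role of a Lagrange multiplier, as in constrained optimization. For large $t$, the first summand is at most $\varepsilon$ on $\Sigma$. The second summand is nonpositive on a whole cotangent fiber, so it costs nothing however large $t$ is.

Thus (a) is proved directly from the definition, without (b). There is no covering, partition of unity or superheaviness criterion, and a single Hamiltonian diffeomorphism suffices for each estimate. The normalization, semi-homogeneity and vanishing axioms are not used.

Two ideas are retained from earlier work. One is to apply subadditivity to functions of $\Phi$, as in [KO2]. The other is Contreras' translation, which we prove in full in the lemma below (compare [KO, Proposition 4.6]).

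## 3. The proof

**Lemma.** *If a compact set $K\subset T^*N$ misses some cotangent fiber, then $\phi(\Sigma)\cap K=\emptyset$ for some $\phi\in\mathrm{Ham}$.*

*Proof.* Take a Morse function on $N$. Since $N$ is connected, a diffeomorphism moves its finitely many critical points into the nonempty open set $N\setminus\pi(K)$. This gives a function $f$ with $df\ne0$ on the compact set $\pi(K)$. Fix a metric and rescale $f$ so that $|df|>2\max_{K\cup\Sigma}|p|$ on $\pi(K)$. Then $(q,p)\mapsto(q,p-df_q)$, the time-one map of $f\circ\pi$, moves $\Sigma$ off $K$. To obtain $\phi$, cut off $f\circ\pi$ outside a neighborhood of the compact set swept out by $\Sigma$. ∎

We also use an elementary remark.

> **(P)** Let $u,v$ be continuous functions on a compact set, with $v\ge0$ everywhere and $u\le0$ wherever $v=0$. Then for each $\varepsilon>0$ there is $\lambda\ge0$ with $u\le\varepsilon+\lambda v$.

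Indeed, $v>0$ on the compact set $\{u\ge\varepsilon\}$, and any $\lambda\ge0$ bounding $u/v$ there will do.

**Proof of the Theorem.** Let $q_0$ attain the maximum defining $m$. Then
$$H\le m\ \text{ on }\Sigma,\qquad H\ge m\ \text{ on }T^*_{q_0}N. \tag{1}$$

(a) The set $X$ is nonempty and compact, since it is closed and $S\subset X\subset H^{-1}(m)$. Let $F\in C_c(T^*N)$ and $\varepsilon>0$. Put
$$c=\max_XF,\qquad G=|\Phi-y_0|^2,\qquad \rho=\chi(H),$$
where $\chi\in C_c^\infty(\mathbb R,[0,1])$ is chosen so that $\rho=1$ on $\Sigma\cup\operatorname{supp}F$. The support of $\rho$ is compact because the sublevel sets of $H$ are.

Where $G=0$, we have $F\le c$. So (P) gives $s\ge0$ with
$$F\le c+\varepsilon+sG\quad\text{on }\operatorname{supp}\rho. \tag{2}$$
On $\Sigma$, the function $m-H$ is nonnegative and vanishes only on $S$, where $G=0$. So (P) gives $t\ge0$ with
$$sG\le\varepsilon+t(m-H)\quad\text{on }\Sigma. \tag{3}$$
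Define
$$A=\rho\cdot\bigl(c+\varepsilon+sG-t(m-H)\bigr),\qquad B=\rho\cdot t(m-H).$$
These functions are smooth and compactly supported, and they commute because $\{G,H\}=0$. Moreover:

- By (2), $F=\rho F\le A+B$ everywhere.
- By (3), $A\le c+2\varepsilon$ on $\Sigma$.
- By (1), the compact set $\{B\ge\varepsilon\}$ misses $T^*_{q_0}N$. So the Lemma gives $\phi\in\mathrm{Ham}$ with $B\circ\phi<\varepsilon$ on $\Sigma$.

Applying (Z1), (Z2), (Z3) and (Z4) in turn,
$$\zeta(F)\le\zeta(A+B)\le\zeta(A)+\zeta(B)=\zeta(A)+\zeta(B\circ\phi)\le c+3\varepsilon. \tag{4}$$
Letting $\varepsilon\to0$ proves (a).

(b) Let $y\ne y_0$, and let $y^1$ be its first coordinate. If $y^1\ge m$, then by (1) any point of $\Phi^{-1}(y)\cap\Sigma$ lies in $S$. Since $\Phi(S)=\{y_0\}$, there is no such point. If $y^1<m$, the compact set $\Phi^{-1}(y)$ misses $T^*_{q_0}N$ by (1). The inverse of the map given by the Lemma then moves it off $\Sigma$. ∎

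## 4. A by-product: the hypothesis on $\Phi(S)$ is automatic for tops

This section is not needed for the Theorem. In [KO], the hypothesis that $\Phi(S)$ is a point is checked separately for the spherical pendulum, the Neumann problem, and the Lagrange, Kovalevskaya and Clebsch tops. Exchanging the roles of $\Sigma$ and the cotangent fiber in (3) shows that no check is needed.

**Proposition.** *Let $\Sigma=0_N$, and let $\Phi=(H,\Phi_2,\dots,\Phi_k)$ be smooth, with $\{H,\Phi_i\}=0$ for all $i$. Suppose that $H$ satisfies $(\star)_\Sigma$ and attains its minimum on each cotangent fiber only at $p=0$, as $H=\frac12|p|^2+U(q)$ does. Then $\Phi(S)$ is a single point.*

*Proof.* Let $\zeta=\zeta_{\mathrm{MVZ}}$. The set $S$ is nonempty, since $m=\max_{0_N}H$. Fix any $x=(q_0,0)\in S$, and note that (1) holds for this $q_0$. Put $y_0=\Phi(x)$. We first show that $X=\Phi^{-1}(y_0)$ is superheavy.

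Given $F$ and $\varepsilon$, choose $c,G,\rho,s$ as above, so that (2) holds. On $T^*_{q_0}N$, the function $H-m$ is nonnegative and vanishes only at $x$, where $G=0$. So (P) gives $t\ge0$ with
$$sG\le\varepsilon+t(H-m)\quad\text{on }T^*_{q_0}N\cap\operatorname{supp}\rho .$$
This time put
$$A=\rho\cdot\bigl(c+\varepsilon+t(H-m)\bigr),\qquad B=\rho\cdot\bigl(sG-t(H-m)\bigr).$$
Again $\{A,B\}=0$ and $F\le A+B$. Now $A\le c+\varepsilon$ on $\Sigma$, and $B\le\varepsilon$ on $T^*_{q_0}N$. Applying the Lemma to $\{B\ge2\varepsilon\}$ gives (4). Hence the fiber of $\Phi$ through each point of $S$ is superheavy.

Now let $x,x'\in S$. Put $I=\chi(H)\Phi_i$, where $\chi\in C_c^\infty(\mathbb R)$ and $\chi(m)=1$. By (Z2) and the superheaviness of the fibers through $x$ and $x'$,
$$0=\zeta(0)\le\zeta(I)+\zeta(-I)\le\Phi_i(x)-\Phi_i(x').$$
Exchanging $x$ and $x'$ gives $\Phi(x)=\Phi(x')$. ∎
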